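\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\Hdim}{\mathcal{H}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Distorting many parallel lines]{Distorting the dimensions of many parallel lines by a shear and a radial stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balogh, Tyson, and Wildrick that a quasiconformal mapping of $\reals^n$ can raise the Hausdorff dimension of nearly as many parallel lines as its Sobolev exponent permits. The mapping is explicit: it is one Lipschitz shear followed by the radial stretching of a Cantor set.
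\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal mapping of $\reals^n$, $n\geq 2$, may send a line to a curve whose Hausdorff dimension (written $\dim$ below) exceeds one. Among the lines parallel to a given one-dimensional subspace $L$, such lines are exceptional. The following result of \cite{BMT} limits how many there can be.

\begin{theorem}[Balogh--Monti--Tyson]\label{upper}
Suppose that $p>n\geq 2$ and $1<\alpha\leq p/(p-n+1)$, and put $\beta=(n-1)-p(1-1/\alpha)$. If $f\in\W^{1,p}_{\loc}(\reals^n;\reals^n)$ is continuous, then the points $a\in L^\perp$ with $\Hdim^\alpha(f(a+L))>0$ form an $\Hdim^\beta$-null set.
\end{theorem}

Random examples in \cite{BMT} show that $\beta$ is optimal for Sobolev mappings, and the same paper raised the question of sharpness for quasiconformal mappings. Bishop, Hakobyan, and Williams \cite{BHW} used conformal mappings to construct planar examples that approach the limiting bound $2/\alpha-1$. Sharpness for all $n$ and $p$ is the main result of \cite{BTW}, and it is the theorem that we prove here.

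\begin{theorem}[Balogh--Tyson--Wildrick]\label{main}
Suppose that $p>n\geq 2$, that $L\subseteq\reals^n$ is a one-dimensional subspace, and that
$$1\leq\alpha<\frac{p}{p-(n-1)},\qquad \beta<(n-1)-p\left(1-\frac1\alpha\right).$$
Then there are a quasiconformal mapping $\Phi\in\W^{1,p}_{\loc}(\reals^n;\reals^n)$ and a compact set $E\subseteq L^\perp$ such that $\dim E>\beta$ and $\dim\Phi(a+L)>\alpha$ for every $a\in E$.
\end{theorem}

The class $\W^{1,p}$ in the statement of \cite{BTW} is meant locally, as the proof there shows; no homeomorphism of $\reals^n$ onto itself lies in $L^p$. One can also arrange that $\Phi-\id\in\W^{1,p}(\reals^n;\reals^n)$, see Remark~\ref{support}.

The only earlier proof known to us is that of \cite{BTW}, to which the recent survey \cite[Theorem~4.8]{Tyson} also refers. It packs rotated boxes into a box of specially chosen shape, calls on a piecewise linear homeomorphism between the complements of two differently arranged families of boxes, and iterates this homeomorphism. Quasiconformality is then checked along the seams and on the limit set, and the parameters are governed by seven smallness conditions.

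Our observation is that the rearrangement need not be iterated, because a single shear performs it at all scales at once. We take
$$\Phi=G\circ S,\qquad S(x,y)=(x+\gamma(y),y),$$
where $\gamma\colon\reals\to\reals^{n-1}$ is Lipschitz and $G$ only inflates balls about their centers. Small balls strung closely along a line have no room to be inflated. The shear staggers them sideways and so provides the room. Thus no packing result and no piecewise linear topology is needed. Moreover, the images of the chosen lines all contain translates of one self-similar set, whose dimension can simply be read off. The same argument applies to parallel subspaces of any dimension (Remark~\ref{planes}).

The ingredients have antecedents. From \cite{BTW} we keep the plan of enlarging the contraction ratio of a Cantor set that is fibered by the lines, and the geometric series that controls the Sobolev norm. The recursion defining $G$ is due to Gehring and V\"ais\"al\"a \cite[Theorem~5]{GV} (see also \cite[Section~3]{Tyson}), and its radial form is standard; see for instance \cite{UT}. We prove what we need about it in full. Radial mappings between Cantor sets were combined with bi-Lipschitz rearrangements by Hencl and Vejnar \cite{HV}, and with Lipschitz shears by Campbell, Hencl, and Tengvall \cite{CHT}, in order to build Sobolev homeomorphisms whose Jacobians change sign. Our contribution is the use of such a factorization for Theorem~\ref{main}, together with the digits \eqref{digits} that make it reach the sharp exponents.

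\section{Radial stretchings and shears of self-similar sets}

\subsection{Sets defined by digit expansions}
Let $B$ be the open unit ball of $\reals^n$.

\begin{definition}
Let $0<s\leq 1/4$. A nonempty finite set $C\subseteq\reals^n$ is an \emph{$s$-digit set} if its points have norm at most $1/2$ and lie at mutual distances at least $4s$. We then write
$$K_s(C)=\Big\{\sum_{k=0}^\infty s^kc_k : c_k\in C\Big\}.$$
\end{definition}

The balls $c+2sB$, $c\in C$, are disjoint subsets of $B$. The set $K_s(C)$ is a compact subset of $B$, and it is the invariant set of the similarities $x\mapsto c+sx$. These have ratio $s$ and map $B$ onto disjoint subsets of $B$, so the Moran--Hutchinson formula \cite{Moran}, \cite{Hutchinson} gives
\begin{equation}\label{moran}
\dim K_s(C)=\frac{\log\#C}{\log(1/s)}.
\end{equation}

\subsection{Changing the ratio by a radial stretching}
A homeomorphism $f$ of $\reals^n$ is \emph{quasiconformal} if $f\in\W^{1,n}_{\loc}$ and, for some constant $H$,
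\begin{equation}\label{qc}
|Df|^n\leq H\det Df\quad\text{almost everywhere.}
\end{equation}
For orientation preserving mappings this is equivalent to the metric definition used in \cite{BTW}; see \cite[Section~34]{Vaisala}.

\begin{proposition}\label{stretch}
Let $C$ be a $t$-digit set, let $0<r<t$ and $p>n$, and suppose that
$$\theta:=\#C\cdot r^n(t/r)^p<1.$$
Then there is a quasiconformal mapping $G\in\W^{1,p}_{\loc}(\reals^n;\reals^n)$, equal to the identity off $B$, such that for every sequence $(c_k)$ in $C$,
\begin{equation}\label{ratio}
G\Big(\sum_{k=0}^\infty r^kc_k\Big)=\sum_{k=0}^\infty t^kc_k.
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be affine on $[0,r]$ and on $[r,2t]$, with $h(0)=0$, $h(r)=t$, and $h(2t)=2t$. Put
$$\phi(c+\rho e)=c+h(\rho)e\qquad(c\in C,\ |e|=1,\ 0\leq\rho<2t),$$
and let $\phi$ be the identity elsewhere. The radial and tangential stretching factors $h'(\rho)$ and $h(\rho)/\rho$ lie between two positive constants. Hence $\phi$ is bi-Lipschitz and satisfies \eqref{qc} for some $H$. Note that $\phi(c+rx)=c+tx$ for $|x|\leq1$.

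Let $G_0=\id$. Define $G_{k+1}$ to be $\phi$ outside the balls $c+rB$, and inside them set
\begin{equation}\label{recursion}
G_{k+1}(c+rx)=c+tG_k(x)\qquad(c\in C,\ x\in B).
\end{equation}
By induction, each $G_k$ is a bi-Lipschitz homeomorphism equal to the identity off $B$: on each of finitely many balls, \eqref{recursion} replaces $\phi$ by a bi-Lipschitz mapping with the same image and the same boundary values. Since $DG_{k+1}(c+rx)=(t/r)DG_k(x)$, every $G_k$ satisfies \eqref{qc} with the same $H$. The inverses obey the same recursion, with $\phi\inv$ in place of $\phi$ and with $r$ and $t$ exchanged.

For $k\geq1$ the mappings $G_{k+1}$ and $G_k$ agree outside the balls $c+rB$, so
\begin{align*}
\|G_{k+1}-G_k\|_\infty&=t\,\|G_k-G_{k-1}\|_\infty,\\
\|G_{k+1}\inv-G_k\inv\|_\infty&=r\,\|G_k\inv-G_{k-1}\inv\|_\infty,\\
\|DG_{k+1}-DG_k\|_p^p&=\theta\,\|DG_k-DG_{k-1}\|_p^p.
\end{align*}
By the first two identities, $G_k$ and $G_k\inv$ both converge uniformly, so $G=\lim G_k$ is a homeomorphism. By the third, $G_k\to G$ in $\W^{1,p}_{\loc}$. Along a subsequence $DG_k\to DG$ almost everywhere, so $G$ satisfies \eqref{qc}.

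In the limit, \eqref{recursion} becomes $G(c+rx)=c+tG(x)$ for $x\in B$. Applying this $m$ times gives
$$G\Big(\sum_{k\geq0}r^kc_k\Big)=\sum_{k<m}t^kc_k+t^m\,G\Big(\sum_{k\geq0}r^kc_{m+k}\Big).$$
The last term has norm at most $t^m$, and \eqref{ratio} follows.
\end{proof}

\subsection{Cantor sets that lie on Lipschitz graphs}
We call the last coordinate $z_n$ of a point $z\in\reals^n$ its \emph{height}.

\begin{proposition}\label{graph}
Let $V$ be an $r$-digit set in which the heights of distinct points differ by at least $4r$. Then $K_r(V)$ lies on the graph $\{(\gamma(y),y):y\in\reals\}$ of a Lipschitz function $\gamma\colon\reals\to\reals^{n-1}$.
\end{proposition}

\begin{proof}
Suppose that the expansions of $z,z'\in K_r(V)$ first differ at the index $k$. Because $K_r(V)\subseteq B$,
$$|z-z'|\leq2r^k\qquad\text{and}\qquad|z_n-z_n'|\geq 4r\cdot r^k-2r^{k+1}=2r^{k+1}.$$
Thus $|z-z'|\leq r\inv|z_n-z_n'|$, and $K_r(V)$ is the graph of a Lipschitz function $\gamma$ on a compact subset of $(-1,1)$. Set $\gamma=0$ outside $(-1,1)$ and interpolate affinely on the remaining intervals.
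\end{proof}

\section{Quasiconformal mappings that distort many parallel lines}

After a rotation we may assume that $L=\{0\}\times\reals$ and $L^\perp=\reals^{n-1}\times\{0\}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\alpha'>\alpha$ so close to $\alpha$ that the hypotheses still hold with $\alpha'$ in place of $\alpha$, and put $\sigma=(n-1)/(1-1/\alpha')$. Then
\begin{equation}\label{sigma}
\sigma>p,\qquad\frac{\sigma}{\sigma-(n-1)}=\alpha'>\alpha,\qquad\frac{(n-1)(\sigma-p)}{\sigma}>\beta.
\end{equation}
For an integer $q\geq2$, which will be taken large at the end, let
$$r=\frac{q^{-\sigma}}{8n},\qquad t=q^{n-1}r,\qquad M=\lfloor q^{\sigma-p}\rfloor,\qquad N=\lfloor q^\sigma\rfloor.$$
Note that $0<r<t\leq1/4$. For an integer $j\geq0$, let $w_j\in\{0,\dots,q-1\}^{n-1}$ be the vector of the last $n-1$ digits of $j$ in base $q$. Define
\begin{equation}\label{digits}
\begin{aligned}
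A&=\big\{(4tq\,u,\,0):u\in\{0,\dots,M-1\}^{n-1}\big\},\\
V&=\big\{(4t\,w_j,\,4rj):j\in\{0,\dots,N-1\}\big\}.
\end{aligned}
\end{equation}

We claim that $C=A+V$ is a $t$-digit set. Its points are $(4t(qu+w_j),4rj)$. Since $tqM\leq rq^{n+\sigma-p}\leq rq^\sigma$, all their coordinates lie between $0$ and $4rq^\sigma=1/(2n)$, so their norms are at most $1/2$. Now take two distinct pairs $(u,j)$ and $(u',j')$. If the integer vectors $qu+w_j$ and $qu'+w_{j'}$ differ, then the corresponding points are at least $4t$ apart. Otherwise $u=u'$ and $w_j=w_{j'}$. In that case $j-j'$ is a nonzero multiple of $q^{n-1}$, and the heights differ by at least $4rq^{n-1}=4t$. This proves the claim. Since $0\in A\cap V$, the sets $A$ and $V$ lie in $C$, so they too are $t$-digit sets, and hence $r$-digit sets.

Proposition~\ref{stretch} applies to $C$ and yields a mapping $G$, because
$$\#C\cdot r^n(t/r)^p\leq q^{(n-1)(\sigma-p)+\sigma}\,r^n\,q^{(n-1)p}=(rq^\sigma)^n<1.$$
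Proposition~\ref{graph} applies to $V$ and yields a function $\gamma$. Let
$$S(x,y)=(x+\gamma(y),y),\qquad\Phi=G\circ S,\qquad E=K_r(A)\subseteq L^\perp.$$
The shear $S$ is bi-Lipschitz, its inverse being the shear by $-\gamma$, and $\det DS=1$ almost everywhere. A bi-Lipschitz change of variables preserves $\W^{1,p}_{\loc}$ and obeys the chain rule \cite[Theorem~2.2.2]{Ziemer}. Hence the homeomorphism $\Phi$ lies in $\W^{1,p}_{\loc}$ and satisfies \eqref{qc} with constant $H\Lip(S)^n$.

Let $a=\sum r^ka_k\in E$, where $a_k\in A$. Then $S(a+L)=a+S(L)\supseteq a+K_r(V)$. For any digits $v_k\in V$, formula \eqref{ratio} shows that $G$ maps $\sum r^k(a_k+v_k)$ to $\sum t^k(a_k+v_k)$. Therefore
$$\Phi(a+L)\supseteq\sum_{k=0}^\infty t^ka_k+K_t(V),$$
and so $\dim\Phi(a+L)\geq\dim K_t(V)$ for every $a\in E$. Finally, \eqref{moran} shows that as $q\to\infty$,
$$\dim K_t(V)=\frac{\log N}{\log(1/t)}\to\frac{\sigma}{\sigma-(n-1)},\qquad
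\dim E=\frac{(n-1)\log M}{\log(1/r)}\to\frac{(n-1)(\sigma-p)}{\sigma}.$$
By \eqref{sigma}, these dimensions exceed $\alpha$ and $\beta$, respectively, when $q$ is large.
\end{proof}

The two remarks below go beyond Theorem~\ref{main} and are not needed for it.

\begin{remark}\label{support}
The mapping can be taken to be the identity off a compact set, so that $\Phi-\id\in\W^{1,p}(\reals^n;\reals^n)$. By construction $|\gamma|\leq1$ and $\gamma$ has compact support. Let $\eta\colon\reals^{n-1}\to[0,1]$ be $\frac12$-Lipschitz, compactly supported, and equal to $1$ on the unit ball, and replace $S$ by
$$(x,y)\mapsto(x+\eta(x)\gamma(y),y).$$
On each horizontal hyperplane this Lipschitz mapping is the identity plus a $\frac12$-Lipschitz mapping. It is therefore a bi-Lipschitz homeomorphism of $\reals^n$, and its Jacobian is $1+\nabla\eta\cdot\gamma\geq\frac12$. It agrees with $S$ on $E+L$, so the images of our lines are unchanged.
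\end{remark}

\begin{remark}\label{planes}
Let $L=\{0\}\times\reals^m$, where $1\leq m<n$, and put $\ell=n-m$. The conclusion of Theorem~\ref{main} holds whenever $p>n$ and
$$m\leq\alpha<\frac{pm}{p-\ell},\qquad\beta<\ell-p\left(1-\frac m\alpha\right),$$
which matches the bound of \cite{BMT} for $m$-dimensional subspaces. To see this, take $\sigma=\ell/(1-m/\alpha')>p$, define $r$, $M$, $N$ as before, and let $t=q^\ell r$. Replace \eqref{digits} by
$$A=\big\{(4tq^mu,0):u\in\{0,\dots,M-1\}^\ell\big\},\qquad V=\big\{(4tw_j,4rj):j\in\{0,\dots,N-1\}^m\big\},$$
where $w_0=0$ and $j\mapsto w_j$ induces a bijection from $(\ints/q^\ell\ints)^m$ onto $\{0,\dots,q^m-1\}^\ell$. The same estimates show that $A+V$ is a $t$-digit set and that $\theta\leq(rq^\sigma)^n<1$. Proposition~\ref{graph} remains valid for heights in $\reals^m$, once the affine interpolation is replaced by McShane's extension of real-valued Lipschitz functions \cite{McShane}, applied to each coordinate. The rest of the proof is unchanged, and now $\dim K_t(V)\to m\sigma/(\sigma-\ell)=\alpha'$ and $\dim E\to\ell(\sigma-p)/\sigma>\beta$.
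\end{remark}

\begin{thebibliography}{99}

\bibitem{BMT} Z.~M. Balogh, R.~Monti, and J.~T. Tyson, \emph{Frequency of Sobolev and quasiconformal dimension distortion}, J. Math. Pures Appl. (9) \textbf{99} (2013), 125--149.

\bibitem{BTW} Z.~M. Balogh, J.~T. Tyson, and K.~Wildrick, \emph{Quasiconformal mappings that highly distort dimensions of many parallel lines}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 61--72. Our description of the proof follows arXiv:1601.07205.

\bibitem{BHW} C.~J. Bishop, H.~Hakobyan, and M.~Williams, \emph{Quasisymmetric dimension distortion of Ahlfors regular subsets of a metric space}, Geom. Funct. Anal. \textbf{26} (2016), 379--421.

\bibitem{CHT} D.~Campbell, S.~Hencl, and V.~Tengvall, \emph{Approximation of $W^{1,p}$ Sobolev homeomorphism by diffeomorphisms and the signs of the Jacobian}, Adv. Math. \textbf{331} (2018), 748--829.

\bibitem{GV} F.~W. Gehring and J.~V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) \textbf{6} (1973), 504--512.

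\bibitem{HV} S.~Hencl and B.~Vejnar, \emph{Sobolev homeomorphism that cannot be approximated by diffeomorphisms in $W^{1,1}$}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 183--202.

\bibitem{Hutchinson} J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{McShane} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Moran} P.~A.~P. Moran, \emph{Additive functions of intervals and Hausdorff measure}, Proc. Cambridge Philos. Soc. \textbf{42} (1946), 15--23.

\bibitem{Tyson} J.~T. Tyson, \emph{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217 (2026).

\bibitem{UT} I.~Uriarte-Tuero, \emph{Sharp examples for planar quasiconformal distortion of Hausdorff measures and removability}, Int. Math. Res. Not. IMRN (2008); arXiv:0707.1184.

\bibitem{Vaisala} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

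\bibitem{Ziemer} W.~P. Ziemer, \emph{Weakly differentiable functions}, Graduate Texts in Mathematics 120, Springer, 1989.

\end{thebibliography}

\end{document}
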